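\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm,a4paper]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\BB}{\mathbb B}
\newcommand{\F}{\mathcal F}
\newcommand{\LL}{\mathcal L}
\newcommand{\M}{\mathcal M}
\newcommand{\G}{\mathcal G}
\newcommand{\E}{\mathcal E}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\lsm}{\lesssim}
\newcommand{\ep}{\varepsilon}
\newcommand{\pt}{\partial_\tau}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Critical long-range NLS in higher dimensions]{The final-state problem for the critical long-range nonlinear Schr\"odinger equation in higher dimensions and below the critical weight}
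\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q55, 35B40}
\keywords{Nonlinear Schr\"odinger equation, modified wave operator, large final state, higher dimensions, modulated energy}

\begin{abstract}
We study the equation $i\partial_tu+\frac12\Delta u=\pm|u|^{2/d}u$ with final states $\langle x\rangle^su_+\in L^2(\R^d)$. Shen and Wu recently obtained modified wave operators for data of any size when $d\le3$ and $s>d/2$. We obtain them for $4\le d\le7$, again for both signs, all $s>d/2$ and data of any size. For the defocusing equation, we show that every final state is attained in every dimension $d\ge2$ as soon as $s>2d/(d+2)$. For both signs and all $d\ge2$, any $s>0$ suffices under an explicit bound on $\|\widehat{u_+}\|_\infty$, and this is false for $s=0$. The final states may vanish anywhere.

The first result follows from an induction over spatial scales, which shows that the correction to the profile is locally small even though its mass decays slowly. The other existence results rest on energy inequalities that need no smallness of the correction.
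\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the final-state problem for the nonlinear Schr\"odinger equation (NLS)
\begin{equation}\label{nls}
i\partial_tu+\frac12\Delta u=\lambda|u|^pu,\qquad (t,x)\in\R\times\R^d,
\end{equation}
with the parameters
\[
d\ge2,\qquad p:=\frac2d\le1,\qquad\lambda\in\{-1,1\}.
\]
Final states are taken in $\F H^s:=\{f:\langle x\rangle^sf\in L^2(\R^d)\}$. The weight $s=d/2$ is critical for the scaling.

At this power, nontrivial solutions are not asymptotically free \cite{Barab}. Ozawa \cite{Ozawa} constructed solutions with a prescribed, logarithmically corrected profile for $d=1$, and Ginibre and Ozawa \cite{GO} did so for $d=2,3$. Hayashi and Naumkin \cite{HN} reached the weights $s>d/2$ in these dimensions. In all three works $\|\widehat{u_+}\|_\infty$ is small.

For large final states, Ginibre and Velo \cite{GV01} treated analytic profiles in one dimension. Kawamoto and Mizutani \cite{KM25} treated the 1D defocusing equation in $\F H^{1+\ep}$, and later some subcritical powers \cite{KM26}. The work closest to ours is that of Shen and Wu \cite{SW}. They constructed the modified wave operator on all of $\F H^s$, $d/2<s\le2$, for both signs and $d\le3$.

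In higher dimensions, the available long-range results avoid the singularity of $|u|^pu$ at $u=0$ by a nonvanishing assumption. This is the case in the work of Cazenave and Naumkin \cite{CN} on the Cauchy problem, and in that of Shen and Wu \cite{SWsub} on $p<2/d$. We know of no existence theorem for \eqref{nls} that covers general final states in a weighted space, even small ones, when $d\ge4$, or when $d\ge2$ and $s\le d/2$. For short-range powers, by contrast, Nakanishi \cite{Nak} obtained existence for $L^2$ final states by compactness. Instability below the critical weight is shown in \cite{GSWY}.

Given $u_+$, we write $W:=\widehat{u_+}$ (unitary Fourier transform), $B:=\|W\|_\infty$, and
\[
A_W(t,x):=(it)^{-d/2}e^{i|x|^2/(2t)}\,W(x/t)\exp\big(-i\lambda|W(x/t)|^p\log t\big).
\]
We work in the variables $\tau=1/t$, $y=x/t$. The substitution
\begin{equation}\label{pc}
u(t,x)=(it)^{-d/2}e^{i|x|^2/(2t)}\,\overline{v(\tau,y)}
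\end{equation}
turns \eqref{nls} into
\begin{equation}\label{veq}
\LL v=\frac\lambda\tau F(v),\qquad \LL:=i\pt+\frac12\Delta,\quad F(\zeta):=|\zeta|^p\zeta,
\end{equation}
and it turns $A_W$ into
\[
V(\tau):=we^{-i\lambda|w|^p\log\tau},\qquad w:=\overline W,\qquad i\pt V=\frac\lambda\tau F(V).
\]
To describe the uniqueness class, let $P_{\le N}$ be a smooth radial cutoff to frequencies $|\xi|\le2N$, equal to the identity for $|\xi|\le N$. Put $N_j:=2^j\tau^{-1/2}$, $P_0^\tau:=P_{\le N_0}$, and $P_j^\tau:=P_{\le N_j}-P_{\le N_{j-1}}$ for $j\ge1$. With $\BB(y_0,R)$ denoting a ball, set
\begin{equation}\label{Z}
\|f\|_{r,R}:=\sup_{y_0}\|f\|_{L^r(\BB(y_0,R))},\qquad
\|f\|_{Z^\gamma_\tau}:=\tau^{-d/4}\sup_{j\ge0}2^{\gamma j}\|P_j^\tau f\|_{2,\tau N_j}.
\end{equation}
Each frequency is thus measured on balls whose radius is the distance it travels in time $\tau$.

\begin{thm}[Modified wave operators up to dimension seven]\label{thm1}
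Let $4\le d\le7$, $\lambda=\pm1$, and $u_+\in\F H^s$ with $s>d/2$. There is exactly one global $L^2$ solution $u$ of \eqref{nls} such that, for some $\gamma>0$,
\begin{equation}\label{class}
\|v(\tau)-V(\tau)\|_2+\|v(\tau)-V(\tau)\|_{Z_\tau^\gamma}=O(\tau^\gamma)\qquad\text{as }\tau\to0.
\end{equation}
For every $\beta<\frac34+\frac1d$ and all large $t$, it satisfies
\begin{equation}\label{rate1}
\|u(t)-A_W(t)\|_2+\|u-A_W\|_{L^{\frac{2(d+2)}d}([t,\infty)\times\R^d)}\lsm t^{-\beta}.
\end{equation}
In particular, $\Omega_+(u_+):=u(0)$ is a well-defined map from $\F H^s$ to $L^2$.
\end{thm}

\begin{thm}[Large defocusing final states in every dimension]\label{thm2}
Let $d\ge2$, $\lambda=1$, and $u_+\in\F H^s$. Assume one of the following:
\begin{enumerate}
\item[(i)] $s>\frac{2d}{d+2}$, in which case we put $\kappa:=\frac{d-2}{d+2}$;
\item[(ii)] $s>1$ and $W\in L^\infty$, in which case we put $\kappa:=0$.
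\end{enumerate}
Then \eqref{nls} has a global $L^2$ solution with $u(0)\in\F H^1$ such that, for $t\ge3$,
\begin{equation}\label{rate2}
\|u(t)-A_W(t)\|_2\lsm t^{-\frac1{2+\kappa}}\log t,\qquad\|(x+it\nabla)u(t)\|_2\lsm\log t.
\end{equation}
The threshold in {\rm(i)} is optimal for this conclusion: if $0\le s<\frac{2d}{d+2}$, there is $u_+\in\F H^s$ for which no solution satisfies \eqref{rate2}.
\end{thm}

\begin{thm}[Both signs in every dimension]\label{thm3}
Let $d\ge2$ and $\lambda=\pm1$.
\begin{enumerate}
\item[(i)] If $u_+\in\F H^s$ with $0<s\le1$, and $B<(ds/4)^{d/2}$, then \eqref{nls} has a global $L^2$ solution with $\|u(t)-A_W(t)\|_2\lsm t^{-s/2}\log t$ for $t\ge3$.
\item[(ii)] If $d\ge4$, $u_+\in\F H^2$, and $B<\big(\frac{3d+4}8\big)^{d/2}$, then \eqref{nls} has a global $L^2$ solution with $\|u(t)-A_W(t)\|_2\lsm t^{-\beta}$ for $t\ge3$ and every $\beta<\frac34+\frac1d$.
\end{enumerate}
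\end{thm}

\begin{thm}[Failure without a weight]\label{thm4}
Let $d\ge2$ and $\lambda=\pm1$. Let $X$ be the space of continuous functions on $\R^d$ supported in the closed unit ball, with the supremum norm. The set of $W\in X$ for which some $L^2$ solution satisfies $\|u(t)-A_W(t)\|_2\to0$ is meagre in $X$. In particular, existence fails at $s=0$ under any smallness condition on $B$.
\end{thm}

\begin{remark}[Comparison with \cite{SW}]
Theorem \ref{thm1} and \cite{SW} together give the modified wave operator for both signs, all $s>d/2$, and all $d\le7$. Uniqueness is proved in \cite{SW} under the condition $\|u-A_W\|_2=O(t^{-\beta})$ with $\beta>d/4$. Since $\|f\|_{Z^0_\tau}\le\tau^{-d/4}\|f\|_2$, condition \eqref{class} is a localized substitute for it.

Theorem \ref{thm2} lowers the weight from $3/2$ to $6/5$ when $d=3$, and it covers all of $\F H^2$ in every dimension. For $d\ge3$ it allows $W$ to be unbounded. In Theorem \ref{thm3}(ii), the bound on $B$ exceeds $150$ when $d=8$ and grows faster than exponentially in $d$.
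\end{remark}

\begin{remark}[What is not proved]
One would like existence for every $d$, both signs, every $s>0$, and data of any size. Theorem \ref{thm4} shows that $s=0$ must be excluded. (For the 1D Cauchy problem, a different failure in $L^2$ was found by Chen \cite{Chen}.) We do not settle the case of arbitrarily large focusing data in $d\ge8$, nor that of arbitrarily large data with weights below those of \cite{SW} and Theorems \ref{thm1} and \ref{thm2}. Theorems \ref{thm2} and \ref{thm3} assert existence only.
\end{remark}

\subsection{The main difficulty}

Shen and Wu show that the flow linearized at $V$ grows in $L^2$ by an arbitrarily small power of $\tau$. For $h=v-V$, the Strichartz estimates bound the nonlinear remainder on $[\tau,2\tau]$ by $(\tau^{-d/4}\|h\|_2)^p\|h\|_2$. A contraction argument therefore needs
\begin{equation}\label{need}
\|h(\tau)\|_2\ll\tau^{d/4}.
\end{equation}
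If $w$ has a simple zero along a hypersurface, then $V$ has fewer than $\frac32+p$ derivatives in $L^2$, however smooth $w$ is. This regularity yields only the rates $\tau^\beta$ with $\beta<\frac34+\frac1d$, and these miss \eqref{need} for every $d\ge4$. Likewise, the rate $\tau^{s/2}$ associated with $w\in H^s$ misses \eqref{need} when $s\le d/2$.

\subsection{Our approach}

\subsubsection{Local smallness}
We show that smallness in $Z_\tau^\gamma$ can replace \eqref{need}. To verify it, we solve a family of equations in which the profile error is switched on only in a set $\Omega$. If $\Omega$ has diameter $R$, the solution has $\sigma$ derivatives in $L^2$, with norm $O(R^{d/4})$. Only frequencies above $R/\tau$ cross a distance $R$ by time $\tau$. The error at distance $R$ from a given point therefore contributes $O((\tau/R)^\sigma R^{d/4})$ near that point. The sum over dyadic $R$ converges if $\sigma>d/4$. The requirement becomes $\frac d4<\frac32+\frac2d$, that is, $d\le7$.

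\subsubsection{Nonlinear energies}
For Theorem \ref{thm2} we do not linearize. We compare $v$ with a mollified profile through a modulated energy, as in the study of hydrodynamic limits \cite{Brenier,LZ}. This functional is a nonlinear counterpart of the 1D quadratic energy of \cite{KM25}. When $\lambda=1$, the derivative of the coefficient $1/\tau$ has a good sign and absorbs the worst error. A time-dependent smoothing of the phase was used for Hartree equations in \cite{GV14}.

Theorem \ref{thm3} follows from a variant for powers of the Cazenave--Haraux inequality \cite{CH}. Both existence proofs end with a weak limit, as in \cite{Nak,KM26}.

\section{Preliminaries}

\subsection{Notation}

Implicit constants may depend on $d$, $w$ and fixed exponents. Unless stated otherwise, $0<\tau\le1/e$, and $\Lambda:=\log(1/\tau)\ge1$. From now on $x$ denotes an increment, and $\delta_xf:=f(\cdot+x)-f$. We use the Morrey-type norm
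\[
\|f\|_\M:=\|f\|_2+\sup_{R>0}R^{-d/4}\|f\|_{2,R}\lsm\|f\|_2+\|f\|_4 .
\]
The norms $\|\cdot\|_{r,R}$ and $\|\cdot\|_\M$ are translation invariant, so convolution with a finite measure is bounded for them. Let $\mu$ be a finite measure with finite second moments that annihilates affine functions, and put $\mu_\ell*f:=\int f(\cdot-\ell x)\dd\mu(x)$. For $\|\cdot\|=\|\cdot\|_r$ or $\|\cdot\|_\M$, Taylor's formula gives
\begin{equation}\label{moment}
\|\mu_\ell*f\|\lsm\ell^\sigma\cdot
\begin{cases}
\sup_x|x|^{-\sigma}\|\delta_xf\|,&0<\sigma\le1,\\
\sup_x|x|^{1-\sigma}\|\delta_x\nabla f\|,&1<\sigma<2.
\end{cases}
\end{equation}
The real differential of $F$ satisfies
\begin{equation}\label{DF}
|DF(\zeta)-DF(\zeta')|\lsm|\zeta-\zeta'|\max(|\zeta|,|\zeta'|)^{p-1}\lsm|\zeta-\zeta'|^p.
\end{equation}
A \emph{partition at scale $R$} is a family of real functions $\chi_m$, supported in boundedly overlapping balls of radius $R$, with $\sum\chi_m^2=1$ and $|\nabla^i\chi_m|\lsm R^{-i}$.

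Put $S(I):=C(I;L^2)\cap L^{2+2p}(I\times\R^d)$, and note that $2+2p=2(d+2)/d$. An $L^2$ solution is a solution that lies in $S(I)$ for all compact $I$. Equation \eqref{nls} is globally well posed in this class and conserves mass, and the $S(I)$ norm is bounded in terms of the mass and $I$ \cite{Tsu}. The map \eqref{pc} preserves the $L^2$ and spacetime $L^{2+2p}$ norms. Hence the same facts hold for \eqref{veq} on $(0,\infty)$, and it suffices to construct $v$ for small $\tau$. We also have $\|\nabla v(\tau)\|_2=\|(x+it\nabla)u(t)\|_2$. If this quantity is finite at one time, it is finite for all $t\in\R$, and $v\in C((0,\infty);H^1)$; see \cite{Caz}.

\subsection{Useful lemmas}

\begin{lem}\label{mono}
For $\zeta,\zeta'\in\C$,
\[
\big|\im\big[(F(\zeta')-F(\zeta))\overline{(\zeta'-\zeta)}\big]\big|
=\big||\zeta'|^p-|\zeta|^p\big|\,|\im(\zeta'\bar\zeta)|\le p|\zeta|^p|\zeta'-\zeta|^2 .
\]
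\end{lem}

\begin{proof}
The identity follows by expanding the product. For the inequality we may take $\zeta=1$ and $\zeta'=re^{i\theta}$. Cauchy--Schwarz gives $|1-r^2||\sin\theta|+2r\cos\theta\le1+r^2$, that is, $|1-r^2||\sin\theta|\le|\zeta'-1|^2$. It remains to check that $r|r^p-1|\le p|r^2-1|$. For $r\ge1$ this follows from $r^p-1\le p(r-1)$. For $r<1$ it follows from $1-r^p\le p\log(1/r)\le p(1-r)/r$.
\end{proof}

\begin{lem}[Compactness, cf.\ \cite{Nak}]\label{compact}
Let $v_n$ be $L^2$ solutions of \eqref{veq} on $(0,\infty)$ with bounded mass. Then there are a subsequence and an $L^2$ solution $v$ such that $v_n(\tau)\rightharpoonup v(\tau)$ in $L^2$ for every $\tau>0$.
\end{lem}

\begin{proof}
On a compact interval $I$, the sequence is bounded in $S(I)$, so $F(v_n)$ is bounded in $L^2(I\times\R^d)$. Thus $\pt v_n$ is bounded in $L^2(I;H^{-2})$. By local smoothing \cite{CS}, $v_n$ is bounded in $L^2(I;H^{1/2}_{\rm loc})$. The Arzel\`a--Ascoli and Aubin--Lions theorems give a subsequence that converges weakly in $L^2$ at every time, and almost everywhere in spacetime. Then $F(v_n)\rightharpoonup F(v)$ in $L^2(I\times\R^d)$, and Duhamel's formula passes to the limit.
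\end{proof}

The next lemma measures the effect of the zeros of $w$. The integration by parts in its proof is of the kind used in \cite{LV} and \cite[Lemma 2.1]{SW}.

\begin{lem}[Composition estimate]\label{comp}
Let $d\ge4$ and $w\in H^2\cap L^\infty$. Let $G:\C\to\C$ be $C^1$, and $C^2$ away from $0$, with $|DG(\zeta)|+|\zeta|^{1-p}|D^2G(\zeta)|\le1$ for $0<|\zeta|\le B$.
\begin{enumerate}
\item[(i)] If $1+p<\nu<\frac32+p$, then $\|\delta_x\nabla G(w)\|_2\lsm|x|^{\nu-1}$.
\item[(ii)] If $d\le7$ and $w\in H^s$ with $s>d/2$, then there is $\sigma_0\in(d/4,2)$, depending only on $d$ and $s$, such that $\|\delta_x\nabla G(w)\|_\M\lsm|x|^{\sigma_0-1}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $m(y):=\max(|w(y)|,|w(y+x)|)$. The chain rule gives
\[
|\delta_x\nabla G(w)|\lsm|\delta_x\nabla w|+T_x,\qquad T_x:=m^{p-1}|\delta_xw||\nabla w|\lsm|\nabla w|.
\]
Fix $\nu$ as in (i), so that $\nu<2$ and $q:=2(\nu-1-p)\in(0,1)$. Put $\Psi:=|w|^{-q/(2\nu)}|\nabla w|$, with $\Psi=0$ on $\{w=0\}$, where $\nabla w=0$ almost everywhere.

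For almost every $y$, the path $\theta\mapsto w(y+\theta x)$, $0\le\theta\le1$, is absolutely continuous. Its length inside the disk $\{|\zeta|\le2m(y)\}$ is at least $|\delta_xw(y)|/2$, whether or not it leaves this disk. Therefore
\[
m^{-q/(2\nu)}|\delta_xw|\lsm|x|\int_0^1\Psi(\cdot+\theta x)\dd\theta .
\]
Since $|\delta_xw|\le2m$, we have $T_x\lsm(m^{-q/(2\nu)}|\delta_xw|)^{\nu-1}\Psi$. By H\"older's inequality,
\begin{equation}\label{Tx}
\|T_x\|_{2,R}\lsm|x|^{\nu-1}\|\Psi\|_{2\nu,R}^\nu,\qquad0<R\le\infty .
\end{equation}

To estimate $\Psi$, let $f$ be $\re w$ or $\im w$, and let $H_\ep(a):=\int_0^a(\ep^2+b^2)^{-q/2}\dd b$. Then $|H_\ep(a)|\lsm|a|^{1-q}$ because $q<1$. For a cutoff $\chi\ge0$, or for $\chi=1$,
\[
\int\chi H_\ep'(f)|\partial_if|^{2\nu}=-\int H_\ep(f)\,\partial_i\big(\chi|\partial_if|^{2\nu-2}\partial_if\big).
\]
Letting $\ep\to0$ and summing over $f$ and $i$, we obtain
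\begin{equation}\label{LV}
\int\chi\Psi^{2\nu}\lsm\int|w|^{1-q}|\nabla w|^{2\nu-2}\big(\chi|D^2w|+|\nabla\chi||\nabla w|\big).
\end{equation}
The factor $|w|^{1-q}|\nabla w|^{2\nu-2}$ has total degree $1+2p\le2$. It lies in $L^2$, since $w,\nabla w\in L^2\cap L^4$ by the Gagliardo--Nirenberg inequality. Taking $\chi=1$ gives $\Psi\in L^{2\nu}$, and (i) follows from \eqref{Tx}.

For (ii), we may assume $s=d/2+\alpha$ with $0<\alpha<1$. Since $d\le7$, we can choose $\nu>d/4$. Take $d/4<\sigma_0<\min(\nu,d/4+\alpha/2)$, and note that $\sigma_0>1$. Sobolev embedding gives
\[
\nabla w\in L^{\frac d{1-\alpha}},\qquad D^2w\in L^{\frac d{2-\alpha}},\qquad\|\delta_x\nabla w\|_2+\|\delta_x\nabla w\|_4\lsm|x|^{\sigma_0-1}.
\]
For $R\le1$, H\"older's inequality in \eqref{LV} gives $\|\Psi\|_{2\nu,R}^{2\nu}\lsm R^{d-2\nu+\alpha(2\nu-1)}\le R^{d-2\nu+\alpha}$. Also $\|\nabla w\|_{2,R}\lsm R^{d/2-1+\alpha}$. The two bounds for $T_x$ now yield
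\[
\|T_x\|_{2,R}\lsm R^{\frac d2-1+\frac\alpha2}\min\big(1,(|x|/R)^{\nu-1}\big)\le|x|^{\sigma_0-1}R^{\frac d2+\frac\alpha2-\sigma_0}\le|x|^{\sigma_0-1}R^{\frac d4}.
\]
For $R\ge1$ we use $\|T_x\|_2\lsm\min(1,|x|^{\nu-1})\le|x|^{\sigma_0-1}$.
\end{proof}

\section{The linearized equation}

In this section $w\in L^\infty\cap C^{0,\alpha}$ for some $\alpha\in(0,1)$.

\subsection{Linearization at the profile}

The following estimate is due to Shen and Wu \cite[Section 3]{SW}; for constant $w$ see also Banica and Vega \cite{BV}. It is stated in \cite{SW} under the standing assumption $d\le3$, so we include a condensed version of their argument.

\begin{prop}\label{lin}
For each $\eta>0$ there is $T_0>0$ such that every solution $z\in C((0,T_0];L^2)$ of $\LL z=\lambda\tau^{-1}DF(V)z$ satisfies
\[
\|z(\tau)\|_2\lsm(\tau/a)^\eta\|z(a)\|_2,\qquad0<a\le\tau\le T_0 .
\]
\end{prop}

\begin{proof}
By iteration, it suffices to find $\Theta>1$ such that $\|z(\tau)\|_2\le\Theta^\eta\|z(a)\|_2$ on $[a,\Theta a]$ for all small $a$. Rescale $\tau$ by $a$ and $y$ by $\sqrt a$, and normalize $\|z(1)\|_2=1$. The equation keeps its form on $[1,\Theta]$, with $w$ replaced by $w_a(y):=V(a,\sqrt a\,y)$. Here $[w_a]_{C^{0,\alpha}}\lsm a^{\alpha/2}\log(1/a)$.

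Below, $o(1)$ refers to $a\to0$ with $\Theta$ and a frequency $K\ge1$ fixed. The equation reads $\LL z=b_1z+b_2\bar z$, with $b_1$ real. The functions $b_1,b_2,\pt b_2$ are bounded, and the $C^{0,\alpha p}$ seminorms of $b_1,b_2$ are $o(1)$. Hence $\|z\|_2\le C_\Theta$, and the commutators $[P_{\le K},b_i]$ are $o(1)$ on $L^2$. So $z_{\rm l}:=P_{\le K}z$ and $z_{\rm h}:=z-z_{\rm l}$ solve the same equation up to errors that are $o(1)$ in $L^2$.

\emph{Low frequencies.} Take a partition at a scale $R\to\infty$ with $R^\alpha[w_a]_{C^{0,\alpha}}\to0$. Then $\chi_mz_{\rm l}$ solves the equation with $w_a$ replaced by a constant $w_m$, $|w_m|\le B$, up to errors that are $o(1)$ in $\ell^2_mL^2$. In this frozen equation, remove the phase of $V$, and let $X_1,X_2$ be the Fourier transforms of the real and imaginary parts. In the variable $r=\tau|\xi|^2/2$,
\[
X_1'=X_2,\qquad X_2'=-(1+c/r)X_1,\qquad c:=\lambda p|w_m|^p .
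\]
For $r\le2|c|+2$, the logarithmic derivative of $|X_1|+\ep|X_2|$ is at most $\ep^{-1}+\ep+\ep|c|/r$. For larger $r$, that of $(1+c/r)|X_1|^2+|X_2|^2$ is $O(r^{-2})$. Taking $\ep$ small, we see that the frozen flow has norm at most $C_\eta\Theta^{\eta/2}$, with $C_\eta$ independent of $\Theta$. Summing over $m$ gives $\|z_{\rm l}\|_2\le C_\eta\Theta^{\eta/2}+o(1)$.

\emph{High frequencies.} Let $b$ be the mollification of $b_2$ at unit scale, so that $b-b_2=o(1)$. Put $Q:=\int b\,\bar z_{\rm h}\Delta^{-1}\bar z_{\rm h}=O_\Theta(K^{-2})$. The equation and an integration by parts give
\[
\frac{\rm d}{{\rm d}\tau}\|z_{\rm h}\|_2^2=2\im\int b\bar z_{\rm h}^2+o(1),\qquad Q'=-i\int b\bar z_{\rm h}^2+O_\Theta(K^{-1}).
\]
So $\|z_{\rm h}\|_2^2-2\re Q$ has derivative $O_\Theta(K^{-1})+o(1)$.

Choose $\Theta$ with $C_\eta\Theta^{\eta/2}+3\le\Theta^\eta$. Then take $K$ large and $a$ small, so that $\|z_{\rm h}\|_2\le2$ and $\|z_{\rm l}\|_2\le C_\eta\Theta^{\eta/2}+1$.
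\end{proof}

\subsection{Locally small potentials}

\begin{lem}\label{smooth}
Let $d\ge3$, $\gamma>0$, and $I=[a,b]\subset[a,2a]$. Let $h\in C(I;L^2)$ satisfy $\|h(\tau)\|_{Z^\gamma_\tau}\le\ep$ on $I$. Then, for $z\in C(I;L^2)$,
\[
\big\|\tau^{-1}|h|^pz\big\|_{L^1(I;L^2)}\lsm_\gamma\ep^p\big(\|z(a)\|_2+\|\LL z\|_{L^1(I;L^2)}\big).
\]
\end{lem}

\begin{proof}
The statement is invariant under parabolic scaling, so we take $a=1$. By Duhamel's formula and Minkowski's inequality, we may assume $\LL z=0$. Put $h_j:=P_j^\tau h$ and $K:=2^j$. Since $|h|^p\le\sum_j|h_j|^p$, it suffices to prove
\begin{equation}\label{piece}
\int_I\int|h_j|^{2p}|z|^2\lsm(\ep K^{-\gamma})^{2p}\|z(1)\|_2^2 .
\end{equation}

We first majorize $|h_j|^{2p}$ by a band-limited weight. Let $\mu:=(K^d\langle K\cdot\rangle^{-d-1})*|h_j|^2$. Since $h_j$ has frequencies at most $2K$, Cauchy--Schwarz gives $|h_j|^2\lsm\mu$. Also $\mu(y)\sim\mu(y')$ for $|y-y'|\le1/K$. Fix a Schwartz function $\varphi\ge0$, with $\varphi\ge1$ on the unit ball and $\widehat\varphi$ compactly supported. Then $\omega:=(K^d\varphi(K\cdot))*\mu^p$ has frequencies $O(K)$, and
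\[
|h_j|^{2p}\lsm\omega,\qquad\|\omega\|_{d/2,K}\lsm\|\mu\|_{1,K}^p\lsm\|h_j\|_{2,K}^{2p}\lsm(\ep K^{-\gamma})^{2p}.
\]

Write $z=\sum_Qz_Q$, where $\widehat{z_Q}=1_Q\widehat z$ and the cubes $Q$ of side $K$ tile $\R^d$. Only cubes at distance $O(K)$ interact in $\int\omega|z|^2$. Hence $\int\omega|z|^2\lsm\sum_Q\int\omega|z_Q|^2$. A Galilean transformation moves $Q$ to the origin. It only translates $\omega$ at each time, so the bound on $\|\omega\|_{d/2,K}$ is preserved. For a partition at scale $K$, H\"older's inequality gives
\[
\int_I\int\omega|z_Q|^2\lsm(\ep K^{-\gamma})^{2p}\sum_m\|\chi_mz_Q\|^2_{L^2(I;L^{2d/(d-2)})}.
\]
Now $\LL(\chi_mz_Q)=\nabla\chi_m\cdot\nabla z_Q+\frac12(\Delta\chi_m)z_Q$. Since $\|\nabla z_Q\|_2\lsm K\|z_Q\|_2$, its $\ell^2_mL^2$ norm is $O(\|z_Q\|_2)$. By the endpoint Strichartz estimate \cite{KT}, the last sum is $O(\|z_Q(1)\|_2^2)$. Summation over $Q$ proves \eqref{piece}.
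\end{proof}

\begin{prop}\label{pert}
Let $d\ge3$ and $\gamma,\eta>0$. There are $\ep_0,T_0\in(0,1/e)$ with the following property. Let $0<\tau_0<T\le T_0$ and $h_1,h_2\in S([\tau_0,T])$. Assume that $\|h_0\|_\infty$, $\|h_1\|_{Z_\tau^\gamma}$ and $\|h_2\|_{Z_\tau^\gamma}$ are at most $\ep_0$ on $[\tau_0,T]$, and put
\begin{equation}\label{M}
M:=\int_0^1DF\big(V+h_0+rh_1+(1-r)h_2\big)\dd r .
\end{equation}
If $z\in S([\tau_0,T])$ solves $\LL z=\lambda\tau^{-1}Mz+f$ with $f\in L^1L^2$, then
\begin{equation}\label{pert1}
\tau^{-\eta}\|z(\tau)\|_2\lsm\tau_0^{-\eta}\|z(\tau_0)\|_2+\int_{\tau_0}^\tau r^{-\eta}\|f(r)\|_2\dd r,\qquad\tau_0\le\tau\le T .
\end{equation}
Moreover, on every subinterval $I=[a,b]$ with $b\le2a$,
\begin{equation}\label{pert2}
\|\LL z\|_{L^1(I;L^2)}\lsm\|z\|_{L^\infty(I;L^2)}+\|f\|_{L^1(I;L^2)} .
\end{equation}
\end{prop}

\begin{proof}
Let $\mathcal R:=\tau^{-1}(M-DF(V))z$. It lies in $L^1L^2$ by \eqref{DF} and H\"older's inequality. On $I$, \eqref{DF} and Lemma \ref{smooth} give
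\begin{align*}
\|\mathcal R\|_{L^1L^2}&\lsm\ep_0^p\big(\|z\|_{L^\infty L^2}+\|\LL z\|_{L^1L^2}\big),\\
\|\LL z\|_{L^1L^2}&\lsm\|z\|_{L^\infty L^2}+\|\mathcal R\|_{L^1L^2}+\|f\|_{L^1L^2}.
\end{align*}
For small $\ep_0$ we obtain \eqref{pert2}, and also $\|\mathcal R\|_{L^1L^2}\lsm\ep_0^p(\|z\|_{L^\infty L^2}+\|f\|_{L^1L^2})$.

Let $Y:=\sup_{\tau_0\le r\le\tau}r^{-\eta}\|z(r)\|_2$, and let $Y_0$ be the right side of \eqref{pert1}. Apply Duhamel's formula and Proposition \ref{lin} with exponent $\eta/2$, and sum the bound for $\mathcal R$ over dyadic intervals. This gives
\[
Y\lsm Y_0+\sup_{\tau_0\le\tau'\le\tau}\int_{\tau_0}^{\tau'}(r\tau')^{-\eta/2}\|\mathcal R(r)\|_2\dd r\lsm Y_0+\ep_0^p(Y+Y_0).
\]
For small $\ep_0$, \eqref{pert1} follows.
\end{proof}

\section{Heat regularization of the asymptotic profile}

As in \cite{SW}, we smooth the profile by the heat flow. We apply it to $V$ rather than to $w$. Define
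\[
g:=(e^{\tau\Delta}-1)V,\qquad\E:=i\pt g+\tfrac12\Delta e^{\tau\Delta}V,\qquad
\G:=|g|+\tau|\pt g|+\tau|\E|+\tau^2|\pt\E| .
\]
Then $v=V+g+k$ solves \eqref{veq} if and only if
\begin{equation}\label{keq}
\LL k=\frac\lambda\tau\big(F(V+g+k)-F(V)\big)-\E .
\end{equation}

\begin{prop}\label{error}
Let $w\in L^2\cap L^\infty$. Then $|V+g|\le B$ and $|g|+\tau|\pt g|\lsm1$. In addition:
\begin{enumerate}
\item[(i)] If $w\in H^s$ with $0<s\le1$, then $\|\G\|_2\lsm\Lambda\tau^{s/2}$.
\item[(ii)] If $d\ge4$, $w\in H^2$ and $\beta<\frac34+\frac1d$, then $\|\G\|_2+\sqrt\tau\|\nabla g\|_2\lsm\tau^\beta$.
\item[(iii)] If $4\le d\le7$ and $w\in H^s$ with $s>d/2$, there are $\sigma\in(d/4,2)$ and $\eta\in(0,1/2)$ such that, with $\gamma:=\sigma-d/4$,
\[
\|\G\|_\M\lsm\tau^{\eta+\sigma/2},\qquad\|g\|_\infty+\|g\|_{Z^\gamma_\tau}\lsm\tau^\eta .
\]
\end{enumerate}
\end{prop}

\begin{proof}
Put $V_n:=(\tau\pt)^nV=(-i\lambda|w|^p)^nV$ for $n=0,1,2$. The functions $g$, $\tau\pt g$, $\tau\E$ and $\tau^2\pt\E$ are linear combinations of
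\[
(e^{\tau\Delta}-1)V_n,\qquad\tau\Delta e^{\tau\Delta}V_n,\qquad(\tau\Delta)^2e^{\tau\Delta}V_n .
\]
Each of these has the form $\mu_{\sqrt\tau}*V_n$, with $\mu$ as in \eqref{moment}. This and $V+g=e^{\tau\Delta}V$ give the pointwise bounds.

We have $V_n=G_n(w)$, where $|DG_n(\zeta)|\lsm\Lambda$ and $|D^2G_n(\zeta)|\lsm\Lambda^2|\zeta|^{p-1}$ for $0<|\zeta|\le B$. In particular $|\delta_xV_n|\lsm\Lambda|\delta_xw|$, and (i) follows from \eqref{moment}. Part (ii) follows in the same way from Lemma \ref{comp}(i).

In case (iii), $w$ is H\"older continuous, so $\|g\|_\infty\lsm\Lambda\tau^{\alpha/2}$ for some $\alpha>0$. Lemma \ref{comp}(ii) and \eqref{moment} give
\[
\|\G\|_\M\lsm\Lambda^2\tau^{\sigma_0/2},\qquad\|P_j^\tau g\|_\M\lsm\Lambda^2N_j^{-\sigma_0}\quad(j\ge0).
\]
For $j\ge1$ we used $\|P_j^\tau g\|_\M\le2\|P_j^\tau V\|_\M$. Choose $d/4<\sigma<\sigma_0$, and then $\eta$ small. The bound in $Z_\tau^\gamma$ follows from
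\begin{equation}\label{conv}
N_j^{-\sigma}(\tau N_j)^{d/4}=\tau^{d/4}N_j^{-\gamma}\le\tau^{d/4}2^{-\gamma j}.\qedhere
\end{equation}
\end{proof}

\section{Proof of Theorem \ref{thm1}}

Fix $\sigma,\eta,\gamma$ from Proposition \ref{error}(iii), and then $\ep_0,T_0$ from Proposition \ref{pert}. Decrease $T_0$ so that $\|g\|_\infty\le\ep_0$ on $(0,T_0]$.

\subsection{Construction of the nonlinear correction}

Let $\vartheta:\R\to[0,1]$ be smooth, with $\vartheta=0$ on $(-\infty,1]$ and $\vartheta=1$ on $[2,\infty)$. For a measurable set $\Omega\subset\R^d$ and $N\ge1$, put $\theta:=1_\Omega(y)\vartheta(N^2\tau)$. Let $k=k_{\Omega,N}$ solve
\begin{equation}\label{trunc}
\LL k=\frac\lambda\tau\big(F(V+\theta g+k)-F(V)\big)-\theta\E,\qquad k=0\ \text{ for }\tau\le N^{-2}.
\end{equation}
With $[\Omega]:=\min(1,\operatorname{diam}\Omega)^{d/4}$, Proposition \ref{error}(iii) gives
\begin{equation}\label{Gloc}
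\|\G(\tau)\|_{L^2(\Omega)}\lsm\tau^{\eta+\sigma/2}[\Omega].
\end{equation}

We first record qualitative properties of $k$. Equation \eqref{trunc} is mass subcritical, and Lemma \ref{mono} with $\zeta=V+\theta g$ gives an a priori $L^2$ bound. The usual contraction argument thus gives a solution in $S([0,T_0])$. As in Kato's $H^2$ theory \cite{Kato}, the difference quotients of $k$ in time solve linear equations with potentials bounded in $L^\infty+L^{d+2}_{\tau,y}$ and forcing terms bounded in $L^1L^2$. By the Strichartz estimates, $\pt k$ belongs to $S([0,T_0])$ and solves the differentiated equation. No spatial regularity of $\theta$ is needed for this. Since $|k|^{1+p}\in L^{2d/(d+2)}\subset H^{-1}$, the equation gives $k\in L^\infty H^1$. Then $|k|^{1+p}\in L^\infty L^2$, and so $k\in L^\infty H^2$. For fixed $N_*$, these bounds are uniform in $\Omega$ and $N\le N_*$.

\begin{lem}[Global bounds]\label{global}
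Let $N_*\ge1$ and $T\le T_0$. Assume that
\begin{equation}\label{boot}
\|k_{\Omega,N}(\tau)\|_{Z^\gamma_\tau}\le\ep_0\qquad\text{for all }\Omega,\ 1\le N\le N_*,\ 0<\tau\le T .
\end{equation}
Then, for $1\le N'\le N\le N_*$ and $\tau\le T$,
\begin{align}
\|k_{\Omega,N}\|_2&\lsm\tau^{\eta+\sigma/2}[\Omega],\label{g1}\\
\|k_{\Omega,N}-k_{\Omega,N'}\|_2&\lsm\tau^\eta(N')^{-\sigma}[\Omega],\label{g2}\\
\|\Delta k_{\Omega,N}\|_2&\lsm\tau^\eta N^{2-\sigma}[\Omega].\label{g3}
\end{align}
The constants do not depend on $\Omega$, $N_*$ or $T$.
\end{lem}

\begin{proof}
Let $k,k'$ be two members of the family, with cutoffs $\theta,\theta'$. We have
\[
F(V+\theta'g+k)-F(V+\theta'g+k')=M(k-k'),
\]
where $M$ is given by \eqref{M} with $h_0=\theta'g$, $h_1=k$ and $h_2=k'$. Since $|g|\le1$,
\[
|F(V+\theta g+k)-F(V+\theta'g+k)|\lsm|\theta-\theta'|(1+|k|^p)|g|\lsm|\theta-\theta'|(|g|+|k|).
\]
Hence \eqref{pert1} yields
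\begin{equation}\label{diff}
\|k(\tau)-k'(\tau)\|_2\lsm\tau^\eta\int_0^\tau r^{-1-\eta}\big\|(\theta-\theta')(\G+|k|)(r)\big\|_2\dd r .
\end{equation}
Taking $\theta=0$ and $k=0$, and using \eqref{Gloc}, we obtain \eqref{g1}. In \eqref{g2}, the function $\theta-\theta'$ is supported in $\{r\le2(N')^{-2}\}\times\Omega$. So \eqref{g2} follows from \eqref{diff}, \eqref{Gloc} and \eqref{g1}.

For \eqref{g3}, put $k=k_{\Omega,N}$ and $h=\theta g+k$. Then $z=\pt k$ solves $\LL z=\lambda\tau^{-1}DF(V+h)z+f$, where
\[
f=\frac\lambda\tau DF(V+h)\pt(\theta g)+\frac\lambda\tau\big(DF(V+h)-DF(V)\big)\pt V-\frac{\LL k+\theta\E}\tau-\pt(\theta\E).
\]
We have $\tau|\pt(\theta g)|\lsm\min(1,1_\Omega\G)$ and $\tau|\pt V|\lsm|V|$. By \eqref{DF}, $|DF(V+h)-DF(V)||V|\lsm|h|$. Therefore
\[
|f|\lsm\tau^{-2}(1_\Omega\G+|k|)+\tau^{-1}|\LL k| .
\]
Estimate \eqref{pert2} applies to $k$ with forcing $O(\tau^{-1}1_\Omega\G)$. With \eqref{Gloc} and \eqref{g1}, it gives $\|f\|_{L^1(I;L^2)}\lsm a^{\eta+\sigma/2-1}[\Omega]$ for $I=[a,\min(2a,T)]$. Moreover, $f=0$ for $\tau\le N^{-2}$. Since $\sigma<2$, \eqref{pert1} and dyadic summation give
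\begin{equation}\label{dt}
\|\pt k\|_2\lsm\tau^\eta N^{2-\sigma}[\Omega].
\end{equation}

Next, \eqref{boot} implies $\|k\|_{2,\sqrt\tau}\lsm\tau^{d/4}$. On a cube $Q$ of side $\sqrt\tau$, the H\"older and Sobolev inequalities give
\[
\big\||k|^{1+p}\big\|_{L^2(Q)}\le\|k\|_{L^2(Q)}^p\|k\|_{L^{2d/(d-2)}(Q)}\lsm\sqrt\tau\|\nabla k\|_{L^2(Q)}+\|k\|_{L^2(Q)} .
\]
Summing over cubes and using \eqref{trunc}, we get
\[
\|\Delta k\|_2\lsm\|\pt k\|_2+\tau^{-1}\big(\|\G\|_{L^2(\Omega)}+\|k\|_2\big)+\tau^{-1/2}\|k\|_2^{1/2}\|\Delta k\|_2^{1/2}.
\]
The last term is absorbed by Young's inequality. Since $\tau^{\sigma/2-1}\le N^{2-\sigma}$ for $\tau\ge N^{-2}$, \eqref{g3} follows from \eqref{dt}, \eqref{Gloc} and \eqref{g1}.
\end{proof}

\begin{lem}[Local bounds]\label{local}
Under the assumption \eqref{boot}, we have $\|k_{\Omega,N}(\tau)\|_{Z_\tau^\gamma}\le C_0\tau^\eta$ for all $\Omega$, $N\le N_*$ and $\tau\le T$. The constant $C_0$ does not depend on $N_*$ or $T$.
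\end{lem}

\begin{proof}
Fix $y_0$ and $\tau$. Put $\Omega_R:=\Omega\cap\BB(y_0,R)$ and $D_{R,N}:=k_{\Omega_{2R},N}-k_{\Omega_R,N}$. We claim that
\begin{equation}\label{far}
\|D_{R,N}(\tau)\|_{L^2(\BB(y_0,R/2))}\lsm\tau^\eta(\tau/R)^\sigma R^{d/4},\qquad R\ge\sqrt\tau .
\end{equation}
By \eqref{g2}, we may replace $N$ by $\min(N,R/\tau)$. So assume $N\le R/\tau$, and write $D=D_{R,N}$.

Let $\chi$ be supported in $\BB(y_0,R)$, equal to $1$ on $\BB(y_0,R/2)$, with $|\nabla^i\chi|\lsm R^{-i}$. The two cutoffs $\theta$ agree on the support of $\chi$. Hence $z:=\chi^2D$ solves
\[
\LL z=\lambda\tau^{-1}Mz+f,\qquad f:=\tfrac12[\Delta,\chi^2]D,
\]
with $M$ of the form \eqref{M}. Integration by parts gives $\|\chi\nabla D\|_2^2\lsm\|z\|_2\|\Delta D\|_2+R^{-2}\|D\|_2^2$. Thus
\[
\|f\|_2\lsm R^{-1}\|z\|_2^{1/2}\|\Delta D\|_2^{1/2}+R^{-2}\|D\|_2 .
\]
Let $Y:=\sup_{r\le\tau}r^{-\eta}\|z(r)\|_2$. By \eqref{pert1}, \eqref{g1} and \eqref{g3},
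\[
Y\lsm\frac\tau R\big(YN^{2-\sigma}R^{d/4}\big)^{1/2}+\frac{\tau^{1+\sigma/2}}{R^2}R^{d/4}.
\]
Since $N\le R/\tau$, $R\ge\sqrt\tau$ and $\sigma<2$, we have
\begin{equation}\label{two}
(\tau/R)^2N^{2-\sigma}\le(\tau/R)^\sigma,\qquad\tau^{1+\sigma/2}R^{-2}\le(\tau/R)^\sigma .
\end{equation}
This proves \eqref{far}.

Now fix $j\ge0$, and put $R_m:=2^m\tau N_j\ge\sqrt\tau$. By \eqref{diff} and dominated convergence,
\[
k_{\Omega,N}=k_{\Omega_{R_2},N}+\sum_{m\ge2}D_{R_m,N}\qquad\text{in }L^2 .
\]
For the first term we have
\[
\|P_j^\tau k_{\Omega_{R_2},N}\|_2\lsm\tau^\eta N_j^{-\sigma}R_0^{d/4}.
\]
For $j=0$ this is \eqref{g1}. For $j\ge1$, use \eqref{g2} to replace $N$ by $\min(N,N_j)$, and then apply \eqref{g3}.

For the remaining terms, let $R=R_m$ with $m\ge2$. The kernel of $P_j^\tau$ has $L^1$ norm $O((N_jR)^{-2})=O(\tau R^{-2})$ outside $\BB(0,R/4)$. By \eqref{far}, \eqref{g1} and \eqref{two},
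\[
\|P_j^\tau D_{R,N}\|_{L^2(\BB(y_0,R_0))}\lsm\|D_{R,N}\|_{L^2(\BB(y_0,R/2))}+\frac\tau{R^2}\|D_{R,N}\|_2\lsm\tau^\eta(\tau/R)^\sigma R^{d/4}.
\]
Because $\sigma>d/4$, the sum over $m$ is $O(\tau^\eta N_j^{-\sigma}R_0^{d/4})$. The lemma follows from \eqref{conv}.
\end{proof}

\begin{proof}[Existence in Theorem \ref{thm1}]
Choose $T_1\le T_0$ with $C_0T_1^\eta\le\ep_0/2$. For fixed $N_*$, consider
\[
\tau\longmapsto\sup_{\Omega,\ N\le N_*}\|k_{\Omega,N}(\tau)\|_{Z_\tau^\gamma}.
\]
This function vanishes for $\tau\le N_*^{-2}$. It is also continuous. Indeed, the uniform $H^2$ bound makes the terms with large $j$ in \eqref{Z} uniformly small, as $\gamma<2$. The remaining terms are equicontinuous by the uniform bound on $\pt k$ and Bernstein's inequality. By Lemma \ref{local} and a continuity argument, \eqref{boot} holds with $T=T_1$ for every $N_*$.

By \eqref{g2}, $k_N:=k_{\R^d,N}$ converges in $L^2$ as $N\to\infty$, uniformly on $(0,T_1]$. Call the limit $k$. The functions $V+g+k_N$ solve \eqref{veq} for $\tau\ge2N^{-2}$. By continuous dependence, $v:=V+g+k$ is an $L^2$ solution. Estimate \eqref{g1}, Lemma \ref{local} and Proposition \ref{error}(iii) give \eqref{class}, with exponent $\min(\gamma,\eta)$.

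Finally, let $\eta<\beta<\frac34+\frac1d$. Using Proposition \ref{error}(ii) in \eqref{diff}, we get $\|k_N(\tau)\|_2\lsm\tau^\beta$. Then \eqref{pert2} and the Strichartz estimates give $\|k_N\|_{S([\tau/2,\tau])}\lsm\tau^\beta$, uniformly in $N$. The same bound holds for $g$, by Proposition \ref{error}(ii) and the Gagliardo--Nirenberg inequality. Dyadic summation proves \eqref{rate1}.
\end{proof}

\subsection{Uniqueness and the wave operator}

Let $v_1,v_2$ satisfy \eqref{class}. We may assume that they do so with the same $\gamma$. The difference $z=v_1-v_2$ solves $\LL z=\lambda\tau^{-1}Mz$, where $M$ is given by \eqref{M} with $h_0=0$ and $h_i=v_i-V$. For small $\tau$, Proposition \ref{pert} applies with $\eta=\gamma/2$. It gives
\[
\|z(\tau)\|_2\lsm(\tau/\tau_0)^{\gamma/2}\|z(\tau_0)\|_2\longrightarrow0\qquad\text{as }\tau_0\to0 .
\]
Thus $v_1=v_2$ for small $\tau$. By \cite{Tsu}, the corresponding solutions of \eqref{nls} extend globally and coincide, so $\Omega_+$ is well defined.\qed

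\section{Proof of Theorem \ref{thm2}}

Here $\lambda=1$, so $V=we^{i\Lambda|w|^p}$. We may assume $w\ne0$. By Sobolev embedding, both cases of the theorem give
\[
w\in H^s\cap L^{2/\kappa},\qquad s>1+\kappa,\qquad0\le\kappa<\frac d{d+1}.
\]

\subsection{The regularized amplitude}

Define $r$, and $r_\ep\ge2$ for $0\le\ep\le p$, by
\[
\frac1r=\frac12-\frac\kappa{2d},\qquad\frac{1+\ep}{r_\ep}=\frac12-\frac{(p-\ep)\kappa}2 .
\]
Since $1/r_0=1/2-\kappa/d$ and $s-1>\kappa$, we can fix $\ep\in(0,p)$ so small that
\[
\nabla w\in L^{r_0}\cap L^{r_\ep},\qquad\sigma:=1+\frac\kappa2+\ep<\min\Big(s-\frac\kappa2,\,1+\frac1r\Big).
\]
Then $w$ lies in the Besov space $B^\sigma_{r,\infty}$. We use the following theorem of Bourdaud and Meyer \cite{BM} (see also Oswald \cite{Osw}): if $1\le r<\infty$ and $0<\sigma<1+1/r$, then
\[
\big\||f|\big\|_{B^\sigma_{r,\infty}(\R^d)}\lsm\|f\|_{B^\sigma_{r,\infty}(\R^d)}\qquad\text{for real }f .
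\]
Since $|w|=\frac14\int_0^{2\pi}|\re(e^{i\theta}w)|\dd\theta$, it follows that $|w|\in B^\sigma_{r,\infty}$.

Let $K(y):=c\langle y\rangle^{-d-3}$ have integral one, and $K_\ell:=\ell^{-d}K(\cdot/\ell)$. Define
\[
\ell:=\tau^{\frac1{2+\kappa+\ep}},\qquad A:=K_\ell*|w|>0,\qquad\psi:=A^p .
\]
The errors will be expressed through
\begin{align*}
n&:=\big|A-|w|\big|+\ell^2|D^2A|+\ell^3|D^3A|+\tau|\pt A|+\tau\ell|\nabla\pt A|,\\
m&:=\ell^2|D^2\psi|+\ell^3|D^3\psi|+\tau\ell|\nabla\pt\psi|+\ell^2\psi^{-1}|\nabla\psi|^2 .
\end{align*}

\begin{lem}\label{amp}
We have
\begin{gather}
m+\ell|\nabla\psi|+\tau|\pt\psi|\lsm\psi\lsm\ell^{-\kappa},\label{a1}\\
\big\|(A+|w|)^{p/2}n\big\|_2^2\lsm\tau\ell^\ep,\qquad\|Am\|_2\lsm\ell^{1+\ep},\label{a2}\\
\|A^p\nabla A\|_2+\big\||w|^p\nabla w\big\|_2+\ell^{-1}\big\||w|^p(A-|w|)\big\|_2\lsm1 .\label{a3}
\end{gather}
\end{lem}

\begin{proof}
The kernel that produces $\tau\pt A$ is a multiple of $\dv(yK)$. This function, $K$, and all their derivatives are $O(K)$. Hence $\ell^i|D^iA|+\tau\ell^i|D^i\pt A|\lsm A$ for each $i$. Also $A\lsm\ell^{-d\kappa/2}$, because $w\in L^{2/\kappa}$. The chain rule gives \eqref{a1}.

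All kernels in the definition of $n$ annihilate affine functions, so \eqref{moment} gives $\|n\|_r\lsm\ell^\sigma$. Moreover, $(A+|w|)^{p/2}$ is bounded in $L^{2d/\kappa}$, and $\ell^{2\sigma}=\tau\ell^\ep$. H\"older's inequality gives the first bound in \eqref{a2}. For the second, the chain rule and $\ell|\nabla A|\lsm A$ give
\[
Am\lsm A^pn+\ell^2A^{p-1}|\nabla A|^2\lsm\ell^{-\kappa/2}A^{p/2}n+\ell^{1+\ep}A^{p-\ep}|\nabla A|^{1+\ep}.
\]
The first term is $O(\ell^{\sigma-\kappa/2})=O(\ell^{1+\ep})$ in $L^2$. So is the second, since $\|A\|_{2/\kappa}\le\|w\|_{2/\kappa}$ and $\|\nabla A\|_{r_\ep}\le\|\nabla w\|_{r_\ep}$. Finally, each term of \eqref{a3} is $O(\|w\|_{2/\kappa}^p\|\nabla w\|_{r_0})$.
\end{proof}

\subsection{The modulated energy}

Let $v\in C((0,\infty);H^1)$ solve \eqref{veq}. Put $\phi:=e^{-i\Lambda\psi}v$ and
\[
\Pi:=\frac2{p+2}|v|^{p+2}-\psi|v|^2+\frac p{p+2}A^{p+2},\qquad
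E(\tau):=\frac12\|\nabla\phi\|_2^2+\frac1\tau\int\Pi .
\]
The function $\Pi$ is the Taylor remainder at $\rho=A^2$ of the convex function $\frac2{p+2}\rho^{1+p/2}$. By homogeneity,
\begin{equation}\label{Pi}
\Pi\sim(|v|+A)^p(|v|-A)^2\sim\big(|v|^{1+p/2}-A^{1+p/2}\big)^2 .
\end{equation}

\begin{prop}\label{energy}
For $0<\tau\le1/e$, we have $E'\le C\tau^{-1}\Lambda^2\ell^{\ep/2}(1+E)$, with $C$ independent of $v$.
\end{prop}

\begin{proof}
Put $\rho:=|v|^2$, $j:=\im(\bar v\nabla v)$ and $\varpi:=\frac p{p+2}|v|^{p+2}$. Repeated indices are summed. We use the standard identities for $H^1$ solutions:
\begin{gather*}
\pt\rho+\dv j=0,\qquad\pt j_k+\partial_l\re(\partial_k\bar v\,\partial_lv)-\tfrac14\partial_k\Delta\rho+\tau^{-1}\partial_k\varpi=0,\\
H'=-\frac2{p\tau^2}\int\varpi,\qquad\text{where }H:=\frac12\|\nabla v\|_2^2+\frac2{p\tau}\int\varpi .
\end{gather*}
The last one is the pseudo-conformal law for \eqref{nls}; see \cite{Caz}. The field $b:=\Lambda\nabla\psi$ is smooth, with bounded derivatives for $\tau>0$, and
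\[
E=H-\int b\cdot j+\int\Big(\frac{|b|^2}2-\frac\psi\tau\Big)\rho+\frac p{(p+2)\tau}\int A^{p+2}.
\]
Differentiating, we find
\begin{align*}
E'+\frac1{\tau^2}\int\Pi={}&-\int\pt b\cdot(j-\rho b)-\int\partial_lb_k\big(\re(\partial_k\bar v\,\partial_lv)-b_kj_l\big)\\
&-\frac14\int\nabla\dv b\cdot\nabla\rho-\frac1\tau\int\big(\varpi\dv b+\nabla\psi\cdot j+(\rho-A^2)\pt\psi\big).
\end{align*}
Let $J:=j-\rho b=\im(\bar\phi\nabla\phi)$. We insert the identities
\begin{gather*}
\pt b=\Lambda\nabla\pt\psi-\tau^{-1}\nabla\psi,\qquad\re(\partial_k\bar v\,\partial_lv)-b_kj_l=\re(\partial_k\bar\phi\,\partial_l\phi)+b_lJ_k,\\
\varpi=\tfrac p2\Pi+\tfrac p2\psi(\rho-A^2)+\tfrac p{p+2}A^{p+2},\qquad\tfrac p{p+2}\int A^{p+2}\dv b=-\int A^2b\cdot\nabla\psi .
\end{gather*}
The result is $E'+\tau^{-2}\int\Pi=I_1+I_2+I_3+I_4$, where
\begin{align*}
I_1&=-\Lambda\int\Big(\partial_k\partial_l\psi\,\re(\partial_k\bar\phi\,\partial_l\phi)+\frac p{2\tau}\Pi\Delta\psi\Big),\\
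I_2&=-\int\big(\Lambda\nabla\pt\psi+\Lambda^2D^2\psi\,\nabla\psi\big)\cdot J-\frac\Lambda2\int\nabla\Delta\psi\cdot\re(\bar\phi\nabla\phi),\\
I_3&=-\frac\Lambda\tau\int(\rho-A^2)\Big(|\nabla\psi|^2+\frac p2\psi\Delta\psi\Big),\\
I_4&=-\frac1\tau\int(\rho-A^2)\pt\psi .
\end{align*}

Recall that $\ell^{-2-\kappa}=\ell^\ep/\tau$. By \eqref{Pi}, \eqref{a1} and \eqref{a2},
\begin{equation}\label{weights}
\begin{aligned}
\|\psi(|v|-A)\|_2&\lsm\ell^{-\kappa/2}(\tau E)^{1/2}=\ell^{1+\ep/2}E^{1/2},\\
\|m(|v|+A)\|_2&\lsm\ell^{1+\ep/2}(1+E^{1/2}).
\end{aligned}
\end{equation}
The coefficients in $I_2$ are $O(\Lambda^2m/(\tau\ell))$, and the bracket in $I_3$ is $O(\ell^{-2}\psi m)$. Hence
\begin{align*}
|I_1|&\lsm\Lambda\ell^{-2-\kappa}E=\tau^{-1}\Lambda\ell^\ep E,\\
|I_2|&\lsm\frac{\Lambda^2}{\tau\ell}\|mv\|_2\|\nabla\phi\|_2\lsm\tau^{-1}\Lambda^2\ell^{\ep/2}(1+E),\\
|I_3|&\lsm\frac\Lambda{\tau\ell^2}\|\psi(|v|-A)\|_2\|m(|v|+A)\|_2\lsm\tau^{-1}\Lambda\ell^\ep(1+E).
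\end{align*}

For $I_4$, let $C_1\ge2$. Where $|v|\ge C_1A$, we have
\[
\tau|\rho-A^2||\pt\psi|\lsm|v|^2A^p\lsm C_1^{-p}\Pi .
\]
We fix $C_1$ so that the left side is at most $\Pi$ there. Where $|v|<C_1A$, the bound $\tau A|\pt\psi|\le A^pn$ gives
\[
\tau|\rho-A^2||\pt\psi|\le C\,\Pi^{1/2}A^{p/2}n\le\Pi+C^2A^pn^2 .
\]
By \eqref{a2}, $|I_4|\le\tau^{-2}\int\Pi+O(\tau^{-1}\ell^\ep)$. The first term cancels against the left side of the energy identity.
\end{proof}

\subsection{Construction of the solution}

Take $\tau_i\to0$, and let $v_i$ solve \eqref{veq} with $v_i=we^{i\Lambda\psi}$ at $\tau=\tau_i$. At that time $\phi=w$, so $E(\tau_i)\lsm1$ by \eqref{Pi} and \eqref{a2}. The coefficient in Proposition \ref{energy} is integrable on $(0,1/e]$. Hence $E\lsm1$ on $[\tau_i,1/e]$, uniformly along the sequence.

By \eqref{a1}, \eqref{a3} and \eqref{weights}, we have $\|v_i\nabla\psi\|_2\lsm1$. Using also \eqref{Pi}, \eqref{a2} and the triangle inequality, we obtain
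\begin{equation}\label{unif}
\|\nabla v_i\|_2+\|\nabla V\|_2\lsm\Lambda,\qquad\big\||w|^{p/2}(|v_i|-|w|)\big\|_2\lsm\tau^{1/2}.
\end{equation}

Put $h:=v_i-V$. We use the elementary inequality $|a^p-c^p|\,c\le c^p|a-c|$ for $a,c\ge0$. Together with \eqref{a3}, it shows that
\[
\|h(\tau_i)\|_2\le\Lambda\big\||w|^p(A-|w|)\big\|_2\Big|_{\tau=\tau_i}\longrightarrow0 .
\]
Together with the identity in Lemma \ref{mono}, it gives
\[
\frac{\rm d}{{\rm d}\tau}\|h\|_2^2\le\|\nabla v_i\|_2\|\nabla V\|_2+\frac2\tau\int|w|^p\big||v_i|-|w|\big||h|\lsm\Lambda^2+\tau^{-1/2}\|h\|_r .
\]
The Gagliardo--Nirenberg inequality and \eqref{unif} give $\|h\|_r\lsm\Lambda^{\kappa/2}\|h\|_2^{1-\kappa/2}$. So $Y:=\sup_{[\tau_i,\tau]}\|h\|_2$ satisfies
\[
Y^2\lsm\|h(\tau_i)\|_2^2+\tau\Lambda^2+\tau^{1/2}\Lambda^{\kappa/2}Y^{1-\kappa/2}.
\]
Therefore $Y\lsm\|h(\tau_i)\|_2+\tau^{1/(2+\kappa)}\Lambda$. Lemma \ref{compact} and weak lower semicontinuity give a solution with $\|v-V\|_2\lsm\tau^{1/(2+\kappa)}\Lambda$ and $\|\nabla v\|_2\lsm\Lambda$. This is \eqref{rate2}. The second bound implies $u(0)\in\F H^1$.

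\subsection{Optimality of the threshold}

Let $0\le s<\frac{2d}{d+2}$, and choose $\frac{d(d-2)}{2(d+2)}<a<\frac d2-s$. Let $w$ be compactly supported, smooth away from $0$, and equal to $|y|^{-a}$ near $0$. Then $w\in H^s$.

Suppose that \eqref{rate2} holds. For small $R$, take $|x|=R^{2+ap}$ and $\tau=|x|^3$. Since $\kappa<1$,
\[
\|\delta_xV\|_2\le|x|\|\nabla v\|_2+2\|v-V\|_2\lsm\Lambda|x| .
\]
On the set where $R\le|y|\le2R$ and $x\cdot y\ge|x||y|/2$, the phases of $V(y+x)$ and $V(y)$ differ by an amount comparable to $\Lambda|x|R^{-1-ap}=\Lambda R\ll1$. Hence
\[
\|\delta_xV\|_2\gtrsim\Lambda|x|R^{\frac d2-1-a(1+p)}.
\]
The exponent of $R$ is negative, so the two bounds contradict each other as $R\to0$.\qed

\section{Proofs of Theorems \ref{thm3} and \ref{thm4}}

\subsection{Existence under an amplitude bound}

Take $\tau_i\to0$, and let $v_i$ solve \eqref{veq} with $v_i=V+g$ at $\tau=\tau_i$. Then $k=v_i-V-g$ solves \eqref{keq}, whose right side is
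\[
\lambda\tau^{-1}\big(F(V+g+k)-F(V+g)\big)+O(\tau^{-1}\G).
\]
It lies locally in $L^1L^2$, so the $L^2$ identity for $k$ is valid. Since $|V+g|\le B$, Lemma \ref{mono} gives
\[
\frac12\frac{\rm d}{{\rm d}\tau}\|k\|_2^2\le\frac{pB^p}\tau\|k\|_2^2+\frac C\tau\|\G\|_2\|k\|_2 .
\]
Consequently, for $\tau_i\le\tau\le1/e$,
\[
\|v_i(\tau)-V(\tau)\|_2\lsm\|\G(\tau)\|_2+\int_0^\tau\Big(\frac\tau r\Big)^{pB^p}\|\G(r)\|_2\frac{{\rm d}r}r .
\]
The hypothesis on $B$ says that $pB^p<s/2$ in case (i), and that $pB^p<\frac34+\frac1d$ in case (ii). By Proposition \ref{error}, the right side is $O(\Lambda\tau^{s/2})$ in the first case. In the second it is $O(\tau^\beta)$ for every $\beta<\frac34+\frac1d$. Lemma \ref{compact} completes the proof of Theorem \ref{thm3}.\qed

\subsection{Nonexistence without a weight}

For $w\in X$, define the time average
\[
U_\tau[w]:=\int_1^2V(r\tau)\dd r=\mathfrak m(w)\,w\,e^{-i\lambda|w|^p\log\tau},\qquad
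\mathfrak m(\zeta):=\frac{2^{1-i\lambda|\zeta|^p}-1}{1-i\lambda|\zeta|^p}\ne0 .
\]
Its $L^2$ norm is independent of $\tau$. Put $Q_\tau(w):=\langle U_\tau[w],(1-\tau\Delta)^{-1}U_\tau[w]\rangle$.

Suppose that $h=v-V$ tends to $0$ in $L^2$ for some solution $v$. We have
\[
\tfrac12\Delta V=-\LL h+\lambda\tau^{-1}\big(F(V+h)-F(V)\big),\qquad|F(V+h)-F(V)|\lsm|h|+|h|^{1+p}.
\]
Fix $\tau$ and put $\varphi:=(1-\tau\Delta)^{-1}U_\tau[w]$. Then $\varphi$ is bounded in $L^2\cap L^\infty$, and $\tau\Delta\varphi$ is bounded in $L^2$, uniformly in $\tau$. Pair the equation with $\varphi$ and integrate over $[\tau,2\tau]$. Since $p\le1$, we obtain
\[
\|\mathfrak m(w)w\|_2^2-Q_\tau(w)=-\tau\langle U_\tau[w],\Delta\varphi\rangle\lsm\sup_{[\tau,2\tau]}\big(\|h\|_2+\|h\|_2^{1+p}\big)\longrightarrow0 .
\]
Hence $w$ belongs to one of the closed sets
\[
X_n:=\big\{w\in X:\ Q_\tau(w)\ge\tfrac12\|\mathfrak m(w)w\|_2^2\ \text{ for all }0<\tau\le1/n\big\}.
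\]

It remains to show that $X_n$ has empty interior. Otherwise there are $w\ne0$ and $\ep\in(0,1)$ such that $w_N:=(1+\ep\cos Ny_1)w\in X_n$ for all $N$. Let $N\to\infty$ with $\tau\le1/n$ fixed. By periodic averaging, $\|\mathfrak m(w_N)w_N\|_2^2$ tends to a limit $c>0$, and
\[
U_\tau[w_N]\rightharpoonup Y_\tau:=\frac1{2\pi}\int_0^{2\pi}U_\tau[(1+\ep\cos\theta)w]\dd\theta\qquad\text{in }L^2 .
\]
The operator $(1-\tau\Delta)^{-1}$ is compact on functions supported in the unit ball, and its norm is at most one. Therefore
\[
\|Y_\tau\|_2^2\ge\lim_{N\to\infty}Q_\tau(w_N)\ge c/2\qquad\text{for all }\tau\le1/n .
\]
However, the image of ${\rm d}\theta$ under $\theta\mapsto(1+\ep\cos\theta)^p$ is absolutely continuous. By the Riemann--Lebesgue lemma, $Y_\tau(y)\to0$ for every $y$ as $\tau\to0$. Dominated convergence gives $\|Y_\tau\|_2\to0$, a contradiction.

Thus $\bigcup_nX_n$ is meagre. By Baire's theorem, its complement meets every neighbourhood of $0$. This proves Theorem \ref{thm4}.\qed

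\end{document}
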